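\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand*{\p}{\mathbb{P}}
\newcommand*{\e}{\mathbb{E}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\mcF}{\mathcal{F}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Total domination for stuck walks]{Total domination for stuck walks:\\ critical parameters and interactions of arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider walks on the integers that are repelled by their local time on the two adjacent edges and attracted by their local time on finitely many further edges. Our main interest is in the critical interactions, at which the size of the trap jumps. Their behaviour was left open by Erschler, T\'oth and Werner, and by Kious, already for attraction of range one. We show that at the critical value $\alpha_L$ of their model the walk almost surely gets stuck on exactly $L+2$ sites. More generally, for any range and any strength of attraction, critical or not, we decide whether the walk gets stuck, and we read off the almost sure size of the trap from a sequence of Toeplitz matrices. The proof exhibits two barriers, each of which grows when the other is overcome, and shows that one of them eventually dominates.
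\end{abstract}

\maketitle

\section{Introduction}
Random walks steered by their own local times are basic examples of processes with long memory. Self-repulsion can produce anomalous scaling~\cite{toth}, whereas reinforcement can confine the walk to finitely many sites; see the survey~\cite{pemantle}, and~\cite{BSS,tarres} for vertex reinforcement on $\Z$. It is usually much easier to exhibit a trap that works with positive probability than to prove that nothing else can happen.

The stuck walks of Erschler, T\'oth and Werner~\cite{ETW,ETW2} combine both effects. The walker is repelled by the two adjacent edges and attracted, with relative strength $\alpha$, by the next two. Put
\[
\alpha_1=\infty,\qquad \alpha_L=\frac{1}{1+2\cos(2\pi/(L+2))},\quad L\ge2 .
\]
For $\alpha_{L+1}<\alpha<\alpha_L$ it is shown in~\cite{ETW} that the walk gets stuck on $L+2$ sites with positive probability, and this is conjectured to be almost sure. Kious~\cite{kious} proved that the number of sites is almost surely $L+2$ or $L+3$, and that it is $3$ when $\alpha>1$. Both papers leave the critical values $\alpha=\alpha_L$ as an open problem. The concluding remarks of~\cite{ETW} predict that the walk is then not stuck on $L+1$ sites, and explain that the method used there gives neither this nor trapping on $L+2$ sites with positive probability. Interactions of longer range are proposed in the same place.

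In this paper we solve the critical problem, and we do so for attraction of any finite range. Theorem~\ref{thm:main} gives the almost sure size of the trap for every such interaction. In particular:
\begin{itemize}
\item at $\alpha=\alpha_L$ the original walk gets stuck on exactly $L+2$ sites (Corollary~\ref{cor:ETW});
\item with attraction strengths $a_1>0$, $a_2,\dots,a_r\ge0$, the walk gets stuck if and only if $\sum_q(2q+1)a_q>1$, and the size of the trap is deterministic.
\end{itemize}
The statement conjectured in~\cite{ETW} is the non-critical case of range one. As a by-product we obtain the invariant distribution whose existence is asked for in~\cite{ETW}.

Our guiding idea is taken from Fomichov, Franceschi and Ivanovs~\cite{FFI}. They study a process in a quadrant for which each push of one component at the boundary also raises the other component. They prove that one of the two totally dominates, by combining a regeneration argument with an estimate showing that a sufficient lead is likely to last forever. We find the same structure in a block of edges visited by the walk. The block has a barrier at each end, and every passage over one barrier raises the other.

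At criticality the lead cannot be controlled by a law of large numbers, as it is in~\cite{FFI}. The time spent inside the block does not raise the barriers, and the passages over them are exponentially rare. The competition resembles a strongly reinforced urn~\cite{davis}, but only if the two passage rates are known up to constant factors; an error in the exponent would be fatal. We obtain this precision from a minimum principle for weighted sums of streams, which is the main new step. The notions of stream and upstream jump, the confinement property behind~\eqref{eq:last}, and the comparison with a walk reflected by force are from~\cite{ETW}. For range one, the profiles of Lemma~\ref{lem:profile} and linear relations between streams are studied in~\cite{ETW,kious}. The relevance of a quadratic form is pointed out in~\cite{ETW2}, and Lyapunov functions of this kind are standard for reinforced processes~\cite{benaim}.

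Section~\ref{sec:def} introduces the model and the barriers. The main result is stated and proved in Section~\ref{sec:dom}, except for one deterministic estimate which is deferred to Appendix~\ref{sec:app}. Explicit cases are worked out in Section~\ref{sec:explicit}.

\section{Definition of the model}\label{sec:def}
Fix $\beta>0$ and
\[
a_1>0,\qquad a_2,\dots,a_r\ge0,\qquad a_q=0\ \text{ for }q>r .
\]
The edge joining the sites $e-1$ and $e$ is labelled $e$. The \emph{stream} of a real function $x$ on the edges at the site $j$ is
\begin{equation}\label{eq:stream}
\Delta_x(j)=x(j)-x(j+1)+\sum_{q\ge1}a_q\bigl(x(j+1+q)-x(j-q)\bigr).
\end{equation}
For a nearest-neighbour path $(X_n)$, let $\ell_n(e)$ be $\ell_0(e)$ plus the number of crossings of $e$ in the first $n$ steps, and write $\Delta_n=\Delta_{\ell_n}$. The walk is defined by
\[
\p\{X_{n+1}=X_n\pm1\mid\mcF_n\}=\frac{1}{1+e^{\mp2\beta\Delta_n(X_n)}},
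\]
where $(\mcF_n)$ is its natural filtration. Unless stated otherwise, $\ell_0=0$. We denote by $R'$ the interval of sites visited infinitely often. The model of~\cite{ETW} has $r=1$ and $a_1=\alpha$.

The pair $(X_n,\ell_n)$ is a Markov chain, and its dynamics is invariant under translations and reflections of $\Z$. A reflection changes the sign of the streams. Constants $c,C>0$ depend only on $\beta$, on $(a_q)$ and on the length of the block under consideration. In almost sure statements the constants in $O(\cdot)$ may be random. Vectors are extended by zero, and $|\cdot|$ is the maximum norm.

\subsection{Energy and balanced profiles}
Put $A_0=1-\sum_qa_q$ and $A_i=A_{-i}=-\sum_{q\ge i}a_q$ for $i\ge1$, and let
\[
U_x(e)=\sum_fA_{e-f}\,x(f),\qquad H(x)=\sum_ex(e)U_x(e).
\]
Then $\Delta_x(j)=U_x(j)-U_x(j+1)$. Since $A$ is even, for finitely supported $x$ and any $y$ we have
\begin{equation}\label{eq:dual}
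\sum_jx(j)\Delta_y(j)=-\sum_ey(e)\Delta_x(e-1).
\end{equation}
Consider the Toeplitz matrices $B_m=(t_{|i-j|})_{1\le i,j\le m}$ with
\[
t_0=2,\qquad t_1=-1-a_1,\qquad t_i=a_{i-1}-a_i,\quad i\ge2 .
\]
If $w$ is supported on $\{1,\dots,m\}$ and $Sw(e)=w(e-1)$, then
\begin{equation}\label{eq:B}
(B_mw)(j)=\Delta_w(j)-\Delta_w(j-1),\qquad w^{\top}B_mw=H(w-Sw).
\end{equation}
The vectors $w-Sw$ are exactly the vectors on $\{1,\dots,m+1\}$ with zero sum. Define
\begin{equation}\label{eq:N}
N=1+\inf\{m\colon B_m\text{ has a negative eigenvalue}\}.
\end{equation}
We call the interaction \emph{critical} if $N<\infty$ and $\det B_{N-2}=0$.

\begin{lem}[Balanced profiles]\label{lem:profile}
There is $k\in\{2,3,\dots,\infty\}$ with the following properties.
\begin{itemize}
\item[(i)] For finite $m\le k$ the matrix $B_{m-1}$ is positive definite, and there is a unique probability vector $x^m$ on $\{1,\dots,m\}$ whose streams vanish at the sites $1,\dots,m-1$. It is symmetric and strictly positive. The number $\delta_m=\Delta_{x^m}(0)$ is negative for $m<k$.
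\item[(ii)] If $k<\infty$, then either $\delta_k>0$, $N=k+1$ and the interaction is not critical, or $\delta_k=0$, $N=k+2$ and the interaction is critical.
\item[(iii)] The conditions $k<\infty$, $N<\infty$ and $\sum_q(2q+1)a_q>1$ are equivalent.
\end{itemize}
\end{lem}

\begin{proof}
Let $h_m$ be the minimum of $H$ over probability vectors on $\{1,\dots,m\}$. Suppose that $B_{m-1}$ is positive definite and that a strictly positive $x^m$ exists. This holds for $m=1$, with $\delta_1=-1$. Then $x^m$ is the unique critical point, and the minimizer, of $H$ among vectors on $\{1,\dots,m\}$ with sum one. So it is symmetric, and $\Delta_{x^m}(m)=-\delta_m$.

If $\delta_m<0$, then $U_{x^m}(m+1)<U_{x^m}(m)$, whence $h_{m+1}<h_m$. Deleting an edge of zero mass and closing the gap does not increase $H$, because $A_i$ is non-decreasing for $i\ge1$. Hence every probability vector attaining $h_{m+1}$ is strictly positive. Its streams therefore vanish at $1,\dots,m$, and $B_m$ is positive semidefinite. A null vector of $B_m$ would give a segment of minimizers reaching the boundary of the simplex, so $B_m$ is positive definite. The induction thus continues up to the first $m=k$ with $\delta_m\ge0$, which proves (i).

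Let $z=x^k$. By~\eqref{eq:B}, $z^\top B_kz=-2z(1)\delta_k$, so $\delta_k>0$ gives $N=k+1$. If $\delta_k=0$, then $B_kz=0$. As $B_{k-1}$ is positive definite and $z(k)\neq0$, the matrix $B_k$ is positive semidefinite. Moreover, $z^\top B_{k+1}z=0$, while $(B_{k+1}z)(k+1)=\Delta_z(k+1)\le-a_1z(k)<0$. So $B_{k+1}$ has a negative eigenvalue, and (ii) follows.

By (i) and (ii), $k<\infty$ if and only if $N<\infty$. Finally,
\[
H(x)=\Bigl(1-\sum_q(2q+1)a_q\Bigr)\sum_ex(e)^2+\frac12\sum_{e\ne f}|A_{e-f}|\,(x(e)-x(f))^2 .
\]
If the first bracket is non-negative, so is $H$. Otherwise $H(x)<0$ when $x$ equals $1$ on a long interval and $-1$ on an adjacent interval of the same length.
\end{proof}

By positive definiteness, the streams at $1,\dots,m-1$ determine a zero-sum vector on $\{1,\dots,m\}$. Thus, if $m\le k$ and $y$ is a vector on $\{1,\dots,m\}$ with sum $g$, then
\begin{equation}\label{eq:invert}
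|y-gx^m|\le C\max_{1\le j<m}|\Delta_y(j)| .
\end{equation}

\subsection{The two barriers}
Let $k<\infty$ and $z=x^k$. Put $b_i=\Delta_z(-i)=-\Delta_z(k+i)$, that is,
\[
b_0=\delta_k\ge0,\qquad b_i=\sum_{j=1}^ka_{i+j-1}z(j)\ge0,\quad i\ge1 .
\]
Note that $b_1>0$. Note also that $b_i>0$ whenever $i\ge1$ and crossing the edge $1-i$ changes a stream at one of the sites $1,\dots,k$. The right and left \emph{barriers} of the block of edges $1,\dots,k$ are
\begin{equation}\label{eq:barriers}
\begin{split}
\rho_n&=-\sum_{j=1}^kz(j)\Delta_n(j)=\sum_{i\ge0}b_i\bigl(\ell_n(1-i)-\ell_n(k+1+i)\bigr),\\
\lambda_n&=\sum_{j=1}^kz(j)\Delta_n(j-1)=\sum_{i\ge0}b_i\bigl(\ell_n(k+i)-\ell_n(-i)\bigr),
\end{split}
\end{equation}
where the second expressions come from~\eqref{eq:dual}. The reflection $j\mapsto k-j$ exchanges them. In the critical case steps inside the block change neither barrier, an exit to the left raises $\rho$ by $b_1$, and an exit to the right raises $\lambda$ by $b_1$.

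\subsection{Basic properties}
The \emph{upstream intensity} of the step made at time $n$ is
\[
\xi_n=\bigl(-(X_{n+1}-X_n)\Delta_n(X_n)\bigr)^+ .
\]
Clearly $\p\{\xi_n>u\mid\mcF_n\}\le e^{-2\beta u}$. Apply the strong law for martingales and the Borel--Cantelli lemma to the steps made from a fixed set of sites. Almost surely, the first $Z$ of these steps satisfy
\begin{equation}\label{eq:lln}
\sum\xi_n^2=O(Z),\qquad \max\xi_n=O(\log(1+Z)).
\end{equation}

Crossing an edge $e\ge j+2$ cannot decrease the stream at $j$, and crossing an edge $e\le j-1$ cannot increase it. Hence, if $s$ is the last visit to $j$ before time $n$, then
\begin{equation}\label{eq:last}
\Delta_n(j)\ge-1-\xi_s\ \text{ if }X_n>j,\qquad \Delta_n(j)\le1+\xi_s\ \text{ if }X_n<j .
\end{equation}
If there is no such visit, the same holds with $|\Delta_0(j)|$ in place of $\xi_s$.

\section{Domination}\label{sec:dom}
\subsection{The result}
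\begin{thm}[Size of the trap]\label{thm:main}
Let $X_0=0$ and $\ell_0=0$.
\begin{itemize}
\item[(a)] If $\sum_q(2q+1)a_q\le1$, then the walk is almost surely unbounded.
\item[(b)] If $\sum_q(2q+1)a_q>1$, then $\p\{\sup_n|X_n|>u\}\le Ce^{-cu}$, and almost surely $R'$ consists of exactly $N$ consecutive sites, with $N$ given by~\eqref{eq:N}. This includes the critical interactions.
\end{itemize}
\end{thm}

We follow the two-step plan of~\cite[Section~3]{FFI}. First, a walk that keeps visiting too many sites must return infinitely often to states with bounded streams inside a block. Second, from each such state one end is abandoned forever with probability bounded away from zero. Both steps use a deterministic bound on the streams.

\subsection{Proofs}
Consider the block of edges $1,\dots,m$, where $m\le k$ is finite, and let
\[
D_n=(\Delta_n(1),\dots,\Delta_n(m-1)),
\]
with $|D_n|=0$ if $m=1$. A step is \emph{inner} if it crosses an edge of the block. It is \emph{outer} if it crosses another edge and changes $D$. Let $g_T$ and $\bar g_T$ be the numbers of inner and outer steps before time $T$, and let $\Xi_T$ be the sum of $\xi_n^2$ over the times $n<T$ with $1\le X_n\le m-1$.

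\begin{lem}\label{lem:energy}
For every nearest-neighbour path, every $\ell_0$ and every $T$,
\[
\sum_{n<T,\ n\text{ inner}}|D_n|\le C\bigl(g_T+\Xi_T+\bar g_T^{\,2}+|D_0|^2\bigr).
\]
\end{lem}

The proof is given in Appendix~\ref{sec:app}. In the next two lemmas $m=k<\infty$.

\begin{lem}[Regeneration]\label{lem:return}
Let $\ell_0=0$ and let $X_0$ be arbitrary. Let $E$ be the event that the walk is bounded, $\max R'=k+1$ and $|R'|>N$. Almost surely on $E$ there is $M<\infty$ such that, for infinitely many $n$,
\begin{equation}\label{eq:good}
0\le X_n\le k,\qquad |D_n|\le M,\qquad \rho_n\ge-M .
\end{equation}
\end{lem}

\begin{proof}
\emph{Critical case.} On $E$ the sites $-1$ and $k+1$ are visited infinitely often, and the edges beyond $k+1$ are crossed finitely often. By~\eqref{eq:barriers},
\begin{equation}\label{eq:rhoE}
\rho_n=\sum_{i\ge1}b_i\ell_n(1-i)+O(1)\to\infty .
\end{equation}
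Let $s_1<t_1<s_2<t_2<\dots$ be the alternating hitting times of $-1$ and $k+1$. Let $Z_i$ be the number of steps made from the sites $0,\dots,k$ before $t_i$, and let $\eta_i$ be one plus their largest intensity. Then $\eta_i=O(\log(1+Z_i))$ by~\eqref{eq:lln}.

By~\eqref{eq:last}, $\rho_{t_i}\le\eta_i$. So~\eqref{eq:rhoE} shows that $O(\eta_i)$ outer steps are made to the left of the block before $t_i$, and that $i\le\ell_{t_i}(0)=O(\eta_i)$.

For $h<i$, \eqref{eq:last} also gives $\lambda_{t_h}\ge-\eta_i$ and $\lambda_{s_{h+1}}\le\eta_i$. No edge $e\le-1$ is crossed between $t_h$ and $s_{h+1}$. By~\eqref{eq:barriers} with $b_0=0$, the edge $k+1$ is therefore crossed at most $2\eta_i/b_1$ times in this period. It is crossed once between $s_h$ and $t_h$. Hence $\ell_{t_i}(k+1)=O(\eta_i^2)$, and so $\bar g_{t_i}=O(\log^2(1+Z_i))$.

Since $Z_i\le g_{t_i}+\ell_{t_i}(0)+\ell_{t_i}(k+1)$ and $Z_i\to\infty$, we get $Z_i=O(g_{t_i})$. Thus $\Xi_{t_i}+\bar g_{t_i}^{\,2}=O(g_{t_i})$. By Lemma~\ref{lem:energy}, the averages of $|D_n|$ over the inner steps before $t_i$ stay bounded. Together with~\eqref{eq:rhoE}, this proves the claim.

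\emph{Non-critical case.} Now $b_0>0$. Let $u_1<u_2<\dots$ be the alternating hitting times of $0$ and $k+1$, starting with $0$. Let $\eta_i$ be one plus the largest intensity of a step made from the sites $1,\dots,k$ during $[u_i,u_{i+1})$.

Take an odd $i\ge3$, and put $y=\ell_{u_{i+1}}-\ell_{u_i}$ and $\eta=\eta_{i-1}+\eta_i$. For $1\le j\le k$, \eqref{eq:last} gives $\Delta_{u_i}(j)\le\eta_{i-1}$ and $\Delta_{u_{i+1}}(j)\ge-\eta_i$, so that $\Delta_y(j)\ge-\eta$. On the other hand, $y(k+1)=1$ and $y$ vanishes further right, so
\[
\sum_{j=1}^kz(j)\Delta_y(j)=b_0-\sum_{h\ge0}b_h\,y(1-h).
\]
It follows that $y(1)$, the number of outer steps in the period, and all $|\Delta_y(j)|$, $1\le j\le k$, are at most $C\eta$. Therefore
\begin{equation}\label{eq:pass}
|\Delta_{u_i}(j)|\le C(\eta_{i-1}+\eta_i),\qquad 1\le j\le k .
\end{equation}
Apply~\eqref{eq:invert} to the restriction of $y$ to the block and look at the first coordinate. This shows that the period has at most $C\eta$ inner steps, and hence at most $C(\eta_{i-1}+\eta_i)$ steps from the sites $1,\dots,k$. By the reflection $j\mapsto k+1-j$, the last bound holds for even $i$ as well.

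Now~\eqref{eq:lln} yields $\sum_{i\le I}\eta_i^2=O(I+\sum_{i\le I}\eta_i)$, and so $\sum_{i\le I}\eta_i^2=O(I)$. Thus $\eta_{i-1}+\eta_i$ is bounded along a sequence of odd $i$, and~\eqref{eq:pass} gives~\eqref{eq:good} at the corresponding times $u_i$.
\end{proof}

The next lemma says that a lead is likely to last. The point is that both barriers enter with the same constant $\kappa$.

\begin{lem}[Domination]\label{lem:dom}
Let $\kappa=2\beta/z(1)$. For any $\ell_0$ and any $X_0\le k$, in the critical case
\[
\p\Bigl\{\sup_nX_n\le k\Bigr\}\ge\exp\bigl(-Ce^{\kappa(|D_0|-\rho_0)}-Ce^{\kappa(\lambda_0-\rho_0)}\bigr).
\]
In the non-critical case the same holds without the term containing $\lambda_0$.
\end{lem}

\begin{proof}
Let $\tilde\e$ refer to the walk that is forced to step left at the site $k$ and is otherwise unchanged. The true walk makes that step with probability $(1+e^{2\beta\Delta_n(k)})^{-1}$. By $1+u\le e^u$ and Jensen's inequality,
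\begin{equation}\label{eq:jensen}
\p\Bigl\{\sup_nX_n\le k\Bigr\}=\tilde\e\prod_{n\colon X_n=k}\frac1{1+e^{2\beta\Delta_n(k)}}\ge\exp\Bigl(-\tilde\e\sum_{n\colon X_n=k}e^{2\beta\Delta_n(k)}\Bigr).
\end{equation}
From now on we work with the forced walk. It crosses only edges $f\le k$. So $\rho_n$ is non-decreasing, and in the critical case $\lambda_n$ is non-increasing.

\emph{Step 1: a minimum principle.} For $1\le e\le k$ put
\[
p_n(e)=-\sum_{j=e}^kz(j)\Delta_n(j)=\rho_n+\sum_{j=1}^{e-1}z(j)\Delta_n(j).
\]
Let $2\le e\le k$. By the first expression, crossing an edge $f<e$ adds $\sum_{j=e}^kz(j)a_{j-f}$ to $p(e)$. Crossing an edge $f$ with $e<f\le k$ does not change $\rho$, so by the second expression it adds $\sum_{j=1}^{e-1}z(j)a_{f-j-1}$. With $\gamma=a_1\min_jz(j)>0$ we conclude:
\begin{itemize}
\item $p(e)$ can decrease only when the edge $e$ is crossed, and then by at most $C$;
\item $p(e)$ increases by at least $\gamma$ when the edge $e-1$ or $e+1$ is crossed.
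\end{itemize}
Furthermore, $z(e-1)\Delta_n(e-1)=p_n(e)-p_n(e-1)$. So the edge $e$ is hard to enter from the left when $p(e)$ is far below $p(e-1)$.

\emph{Step 2: from the right end to the left end.} Let $w_n(e)=\exp(-\kappa p_n(e))$ and
\[
V_e=\sum_{n\colon X_n=e-1}w_n(e),\qquad V'_e=\sum_{n\colon X_n=e}w_n(e).
\]
Since $z(k)=z(1)$, the sum in~\eqref{eq:jensen} equals $V'_k$. We claim that for $2\le e\le k$
\begin{equation}\label{eq:rec}
V'_e\le C\bigl(w_0(e)+V_e\bigr),\qquad \tilde\e V_e\le C\bigl(w_0(e)+\tilde\e V'_{e-1}\bigr).
\end{equation}
During one sojourn in $\{e,\dots,k\}$, $p(e)$ does not decrease, and it grows by at least $\gamma$ between successive visits to $e$. So the sojourn contributes to $V'_e$ at most $C$ times the value of $w(e)$ at its start. It starts either at time $0$ or after a step from $e-1$, and that step multiplies $w(e)$ by at most $C$. This gives the first inequality.

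For the second, let $\tau_1<\tau_2<\dots$ be the visits to $e-1$. Put $Y_i=w_{\tau_i}(e)$, with $Y_i=0$ if $\tau_i=\infty$. The edge $e$ is crossed at most once before $\tau_1$, so $Y_1\le Cw_0(e)$. If the step at $\tau_i$ is to the left, then $Y_{i+1}\le e^{-\kappa\gamma}Y_i$. In any case $Y_{i+1}\le C_1Y_i$, because the edge $e$ is crossed at most twice between the two visits. Choose $K>0$ such that
\[
\vartheta=e^{-\kappa\gamma}+C_1e^{-2\beta K}<1 .
\]
If $p_{\tau_i}(e)\le p_{\tau_i}(e-1)-K$, then $\Delta_{\tau_i}(e-1)\le-K$, and a step to the right has probability at most $e^{-2\beta K}$. Otherwise $Y_i\le e^{\kappa K}w_{\tau_i}(e-1)$. In both cases, on $\{\tau_i<\infty\}$,
\[
\tilde\e[Y_{i+1}\mid\mcF_{\tau_i}]\le\vartheta Y_i+C_1e^{\kappa K}w_{\tau_i}(e-1).
\]
Each $Y_i$ is bounded, so summing over $i\le I$ and letting $I\to\infty$ completes the proof of~\eqref{eq:rec}.

As $p_0(e)\ge\rho_0-|D_0|$ and $p_n(1)=\rho_n$, iterating~\eqref{eq:rec} gives
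\begin{equation}\label{eq:toleft}
\tilde\e V'_k\le Ce^{\kappa(|D_0|-\rho_0)}+C\,\tilde\e\sum_{n\colon X_n=1}e^{-\kappa\rho_n}.
\end{equation}

\emph{Step 3: growth of the right barrier.} Put $\theta=1+e^{\kappa\lambda_0}$ in the critical case and $\theta=1$ otherwise. For an integer $u\ge1$ let $T_u=\inf\{n\colon\rho_n\ge\rho_0+u\}$, and let $T=T_u\wedge t$ with $t$ fixed. Every increase of $\rho$ has size at least the smallest positive $b_i$, so there are at most $Cu$ increases before $T$. Every outer step is such an increase, so $\bar g_T\le Cu$. Also $\tilde\e\,\Xi_T\le C\tilde\e g_T$, by the conditional tail bound on $\xi_n$. Lemma~\ref{lem:energy} gives
\[
\tilde\e\sum_{n<T,\ n\text{ inner}}|D_n|\le C_2\bigl(\tilde\e g_T+u^2+|D_0|^2\bigr).
\]
Call the time $n$ \emph{calm} if $0\le X_n\le k$ and $|D_n|\le2C_2$, and let $G$ be the number of calm times before $T$. Each inner step that is not made at a calm time contributes more than $2C_2$ to the sum above. Hence
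\begin{equation}\label{eq:calm}
\tilde\e g_T\le2\tilde\e G+u^2+|D_0|^2 .
\end{equation}

At a calm time, $\rho$ increases within the next $k+1$ steps with conditional probability at least $c/\theta$. Indeed, the walk goes straight to the site $0$ with probability at least $c$, and $D$ stays bounded on the way. In the non-critical case the next step increases $\rho$, whatever its direction. In the critical case, at the time $s$ when the walk is at $0$,
\[
z(1)\Delta_s(0)=\lambda_s-\sum_{j=1}^{k-1}z(j+1)\Delta_s(j)\le\lambda_0+C .
\]
Thus $2\beta\Delta_s(0)\le\kappa\lambda_0+C$, and the walk crosses the edge $0$ with probability at least $c/\theta$. This increases $\rho$ by $b_1$.

There are at most $Cu+k+1$ increases of $\rho$ before time $T+k+1$, and each of them serves at most $k+1$ calm times. So $\tilde\e G\le C\theta u$. Letting $t\to\infty$ in~\eqref{eq:calm}, we obtain $\tilde\e g_{T_u}\le C(\theta u+u^2+|D_0|^2)$. Every step from the site $1$ is inner, and therefore
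\[
\tilde\e\sum_{n\colon X_n=1}e^{-\kappa\rho_n}\le\sum_{u\ge1}e^{-\kappa(\rho_0+u-1)}\,\tilde\e g_{T_u}\le Ce^{-\kappa\rho_0}\bigl(\theta+|D_0|^2\bigr).
\]
Since $1+|D_0|^2\le Ce^{\kappa|D_0|}$, the lemma follows from~\eqref{eq:jensen} and~\eqref{eq:toleft}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the walk is bounded, then $R'$ is a finite interval with at least two sites, and the walk eventually stays in it. There are countably many such intervals, so we may treat them one at a time and translate them as convenient.

\emph{No trap has fewer than $N$ sites.} Let $1\le m\le N-2$ be finite. By Lemma~\ref{lem:profile}, $m\le k$ and $\delta_m\le0$. On the event that the walk is bounded and $R'=\{0,\dots,m\}$, we have $g_T=T+O(1)$, $\bar g_T=O(1)$ and $\Xi_T=O(T)$. Lemma~\ref{lem:energy} gives $\liminf_n|D_n|<\infty$, and~\eqref{eq:invert} gives
\[
\Delta_n(0)=g_n\delta_m+O(1+|D_n|).
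\]
So for some integer $M$ there are infinitely many $n$ with $X_n\in\{0,\dots,m\}$ and $\Delta_n(j)\le M$ for $0\le j<m$. From such a time the walk leaves $\{0,\dots,m\}$ within $m+1$ steps with probability bounded below in terms of $M$. Indeed, it either steps right from $m$ at once, or it can go straight to $-1$. By the conditional Borel--Cantelli lemma it leaves infinitely often, so our event is null. When $N=\infty$ this proves (a). From now on $N<\infty$.

\emph{The walk is bounded.} When a site $s\ge0$ is reached for the first time, all streams at sites $j>s+r$ vanish. Translate the block so that its site $0$ is at $s+r+1$. Then $D$, $\rho$ and $\lambda$ are all zero. By Lemma~\ref{lem:dom}, with conditional probability at least $c$ the walk never reaches $s+r+k+2$. Iterating, and arguing in the same way to the left, we get the exponential bound in (b).

\emph{No trap has more than $N$ sites.} It suffices to show that the event $E$ of Lemma~\ref{lem:return} is null. Fix an integer $M$ and suppose that~\eqref{eq:good} holds at time $n$. If the interaction is not critical, or if $\lambda_n\le\rho_n$, then Lemma~\ref{lem:dom} shows that $k+1$ is never visited again with conditional probability at least
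\[
\varepsilon_M=\exp(-Ce^{2\kappa M}-C)>0 .
\]
If the interaction is critical and $\lambda_n>\rho_n$, then $\lambda_n\ge-M$, and the mirror image of the lemma gives the same bound for the site $-1$. Recall that $E$ requires infinitely many visits to $k+1$, and in the critical case also to $-1$. So $\p(E\mid\mcF_n)\le1-\varepsilon_M$ whenever~\eqref{eq:good} holds.

By L\'evy's zero--one law, $\p(E\mid\mcF_n)\to1$ almost surely on $E$. Hence, almost surely on $E$, for every $M$ condition~\eqref{eq:good} holds only finitely often. Lemma~\ref{lem:return} now forces $\p(E)=0$.
\end{proof}

\section{Explicit solution for short ranges}\label{sec:explicit}
We first return to the model of~\cite{ETW}. For $\alpha>1/3$ define $\omega\in(0,2\pi/3)$ by $\alpha(1+2\cos\omega)=1$.

\begin{cor}\label{cor:ETW}
Let $r=1$ and $a_1=\alpha>1/3$. Almost surely $|R'|=\lfloor2\pi/\omega\rfloor$. In particular, at the critical value $\alpha=\alpha_L$, $L\ge2$, the walk almost surely gets stuck on exactly $L+2$ sites.
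\end{cor}

\begin{proof}
The constants and the functions $j\mapsto e^{\pm i\omega j}$ have zero streams on all of $\Z$. Hence so does
\[
x(j)=\sin(\omega j/2)\sin(\omega(m+1-j)/2),
\]
which vanishes at $0$ and $m+1$. If $(m+1)\omega<2\pi$, its restriction to $\{1,\dots,m\}$ is positive and has zero streams at $1,\dots,m-1$. The stream of this restriction at $0$ is
\[
\alpha x(-1)=-\alpha\sin(\omega/2)\sin((m+2)\omega/2).
\]
By Lemma~\ref{lem:profile}, $k$ is the least $m$ with $(m+2)\omega\ge2\pi$, and the interaction is critical exactly when equality holds. In both cases $N=\lfloor2\pi/\omega\rfloor$. Finally, $\alpha=\alpha_L$ means $\omega=2\pi/(L+2)$.
\end{proof}

For an example of range two, let $a_1<1$. Then $x^3$ is proportional to $(1,1+a_1,1)$, and $\delta_3$ has the sign of $a_1+a_1^2+a_2-1$. With $a_1=1/2$, the walk gets stuck on four sites if $a_2>1/4$, and on five sites at the critical value $a_2=1/4$.

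Lemma~\ref{lem:energy} also answers the question in the concluding remarks of~\cite{ETW} on the existence of a stationary regime for the confined walk. Their assumption $\alpha<\alpha_L$ corresponds to $m=L+1\le k$.

\begin{cor}
Let $m\le k$ be finite, and let $Y$ be the walk forced to step inwards at $0$ and $m$. The Markov chain $(Y_n,\ell_n-nx^m)$, whose second component ranges over the zero-sum vectors on $\{1,\dots,m\}$, has an invariant probability distribution.
\end{cor}

\begin{proof}
Start from $Y_0=0$ and $\ell_0=0$. All steps are inner, so Lemma~\ref{lem:energy} and~\eqref{eq:invert} give $\sum_{n<T}\e|\ell_n-nx^m|\le CT$. The time averages of the laws are therefore tight. The chain is Feller, so every limit point is invariant.
\end{proof}

We do not address the uniqueness of this distribution, or the limiting local time profile in the critical case.

\appendix
\section{Derivation of the bound on the streams}\label{sec:app}
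\begin{proof}[Proof of Lemma~\ref{lem:energy}]
We may assume $m\ge2$. Write $x=x^m$. Let $v_n$ be the zero-sum vector on $\{1,\dots,m\}$ whose streams at $1,\dots,m-1$ are $D_n$, and put $Q_n=H(v_n)$. By Lemma~\ref{lem:profile},
\[
c|D_n|^2\le Q_n\le C|D_n|^2 .
\]

An inner step across the edge $e$ adds $\mathbf 1_e-x$ to $v_n$. Up to a bounded term, it changes $Q$ by twice the quantity
\[
U_{v_n}(e)-\sum_fx(f)U_{v_n}(f)=-\sum_{j=1}^{e-1}\Delta_n(j)\sum_{f\le j}x(f)+\sum_{j=e}^{m-1}\Delta_n(j)\sum_{f>j}x(f).
\]
All the sums over $f$ on the right lie in $[x(1),1]$. Consequently,
\begin{equation}\label{eq:drift}
Q_{n+1}-Q_n\le-2x(1)|D_n|+4W_n+C,\qquad W_n=\sum_{j=1}^{e-1}\Delta_n(j)^-+\sum_{j=e}^{m-1}\Delta_n(j)^+ .
\end{equation}
An outer step changes $Q$ by at most $C(1+|D_n|)$, and the remaining steps do not change it.

Next we bound the sum of the $W_n$. Fix $j\in\{1,\dots,m-1\}$, and cut $[0,T)$ into intervals $I$ so that a new interval starts at each visit to $j$. Let $\eta_I=\xi_s$ if $I$ starts with a visit at time $s$, and let $\eta_I=|D_0|$ otherwise. For an inner step $n\in I$, the $j$th term of $W_n$ is at most $1+\eta_I$. This follows from the definition of $\xi_n$ if $X_n=j$, and from~\eqref{eq:last} if not.

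Let $g_I$ and $\bar g_I$ count the inner and outer steps in $I$, and let $\Sigma_I$ be the sum of $|D_n|$ over its inner steps. Take two inner steps $n<n'$ in $I$, with $g$ inner steps in $[n,n')$. Apply~\eqref{eq:invert} to the restriction of $\ell_{n'}-\ell_n$ to the block. The edge $j$ is crossed at most twice in $I$, and $x(j)>0$. Hence
\[
g\le C\bigl(1+|D_n|+|D_{n'}|+\bar g_I\bigr).
\]
Use this with $g=\lfloor g_I/2\rfloor$ for the $i$th and the $(i+g)$th inner steps, and sum over $i=1,\dots,g$. We get $g_I^2\le C(\Sigma_I+g_I+g_I\bar g_I)$, and so
\[
g_I^2\le C\bigl(\Sigma_I+g_I+\bar g_I^{\,2}\bigr).
\]
For $\varepsilon>0$, the $j$th terms contribute over $I$ at most
\[
(1+\eta_I)g_I\le g_I+\varepsilon g_I^2+\eta_I^2/\varepsilon .
\]
Let $\Sigma_T$ be the left-hand side in the lemma, and put $K_T=g_T+\Xi_T+\bar g_T^{\,2}+|D_0|^2$. Summing over $I$ and $j$ gives
\[
\sum_{n<T,\ n\text{ inner}}W_n\le C\varepsilon\Sigma_T+C_\varepsilon K_T .
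\]
Choose $\varepsilon$ small, sum~\eqref{eq:drift}, and add the outer steps. With $D^*_T=\max_{n\le T}|D_n|$ we obtain, for every $T$,
\[
c|D_T|^2+x(1)\Sigma_T\le CK_T+C\bar g_TD^*_T .
\]
The right-hand side is non-decreasing in $T$. Applying the inequality at a time where $D^*_T$ is attained therefore gives $(D_T^*)^2\le CK_T$. Substituting this back, we arrive at $\Sigma_T\le CK_T$.
\end{proof}

\end{document}
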